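# Kuiper's theorem fails for non-adjointable operators over a unital $C^*$-algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** The group of invertible adjointable operators on the standard Hilbert module $\ell_2(A)$ over a unital $C^*$-algebra is known to be contractible. We answer in the negative the corresponding question for the group of all invertible bounded module operators: for $A=C^*(\mathbb F_2)$ this group has continuum many components. We also give a separable unital algebra for which continuum many components contain triangular operators that are arbitrarily nearly isometric. The proofs rest on a continuation theorem, of Leray–Schauder type, for one-sided multipliers over the $C^*$-algebra of a universal triangular contraction.

## §1. Introduction

Kuiper [5] proved that the general linear group of an infinite dimensional Hilbert space is contractible in the norm topology. A bounded module operator on $\ell_2(A)$ need not have an adjoint, so there are two groups to which one might extend his theorem. One is the group $GL(\ell_2(A))$ of all invertible bounded module operators, and the other is its subgroup $GL^*(\ell_2(A))$ of adjointable operators.

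The theorem holds for $GL^*$ when $A$ is unital, by Kasimov [4] and Mingo [9] (see also [12]). Cuntz and Higson [3] extended it to $\sigma$-unital $A$. For $GL$, Troitsky [13] (see also [7, Chapter 7]) proved contractibility in special cases, including subalgebras of the compact operators and $C_0(X)$ for a finite dimensional manifold $X$. As far as we know, the question for general unital $A$ has remained open. We show that even connectedness fails.

**Theorem.** *Let $C^*(\mathbb F_2)$ be the full $C^*$-algebra of the free group on two generators. Then $GL(\ell_2(C^*(\mathbb F_2)))$ has continuum many components.*

The idea is as follows. A short path from $1$ to $T$ moves each unit vector along a short path in the sphere. We construct a nearly isometric $T$, depending on a triangular contraction $N$, which for suitable $N$ transports a vector along any prescribed path of a given length. If there were a short path from $1$ to $T$, we would prescribe the path that it traces, followed by a change of sign, and reach a contradiction. The traced path itself depends on $N$, so this is a fixed point problem. Most of the work goes into solving it.

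§2 fixes notation and lists the results that we quote. §3 constructs representations in which $N$ couples given vectors to all late coordinates. §4 uses these to prove the continuation theorem. §5 contains the counter-examples, and §6 has some remarks and questions.

## §2. Preliminaries and a universal triangular contraction

Coefficient algebras and their homomorphisms are unital. Representations act on non-zero Hilbert spaces, which may be non-separable. Inner products are linear in the first variable. Let $P_n$ be the projection on the first $n$ coordinates, and let $Q_n=1-P_n$.

The algebra of bounded module operators on $\ell_2(A)$ is the left multiplier algebra $LM(A\otimes\mathcal K)$ ([6]). The quasi-multipliers of $A\otimes\mathcal K$ are the bounded infinite matrices over $A$ ([2, Lemma 4.19]). Such a matrix $X$ is a right multiplier exactly when
$$\lim_n\|P_hXQ_n\|=0\quad\text{for every }h.$$
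In particular, bounded lower triangular matrices are right multipliers. Write $R(A)$ for the Banach algebra of right multipliers. The involution is an isometric anti-isomorphism of $R(A)$ onto $LM(A\otimes\mathcal K)$, so we may study the invertible group of $R(A)$.

Applied entrywise, a homomorphism $A\to B$ gives a contractive homomorphism $R(A)\to R(B)$. Likewise, a representation of $A$ on $K$ gives a contractive representation of $R(A)$ on $H=\ell^2(\mathbb N,K)$. We usually omit the representation from the notation.

We will use the following results. The last three are needed only in 5.4.

**(Q1)** (Browder [1].) Let $C$ be a non-empty compact convex subset of a Euclidean space, and let $f:[0,1]\times C\to C$ be continuous. Then $\{(t,x):f(t,x)=x\}$ has a connected subset that meets both $t=0$ and $t=1$.

**(Q2)** (Brown [2, Theorem 4.14].) Under a surjective homomorphism of $\sigma$-unital $C^*$-algebras, every quasi-multiplier lifts to a quasi-multiplier of the same norm.

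**(Q3)** (Brown [2, Corollary 4.8 and Lemma 4.1].) Every positive invertible quasi-multiplier of a $\sigma$-unital $C^*$-algebra equals $S^*S$, where $S$ and $S^{-1}$ are left multipliers.

**(Q4)** (Mingo [9].) For unital $A$, the unitary group of $M(A\otimes\mathcal K)$ is connected.

Let $\mathcal D$ be the universal $C^*$-algebra generated by isometries $s_1,s_2,\dots$ with orthogonal ranges, together with the entries of a strictly lower triangular infinite matrix $N$ with $\|N\|\le1$. It is separable and unital. Both $N$ and the constant diagonal matrices $s_i$ belong to $R(\mathcal D)$.

**2.1. Lemma.** *Let $X\in R(\mathcal D)$, $h\in\mathbb N$ and $\epsilon>0$. There is $n$ such that $\|P_h(\pi(X)-\pi'(X))\|\le\epsilon$ whenever $\pi,\pi'$ are representations on the same space that agree on the $s_i$ and on the first $n$ rows of $N$.*

*Proof.* The matrix $P_hX$ is within $\epsilon/2$ of a finite matrix of $*$-polynomials in the generators. These polynomials involve only finitely many rows of $N$. ∎

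For §§3 and 4 we fix $Y_1=1,Y_2,\dots,Y_p\in R(\mathcal D)$, regarded as a column $Y:H\to H^p$. We also fix scalar $q\times p$ matrices $U,V$ such that
$$VY=NUY,\qquad \|V\|\le1. \tag{1}$$
Scalar matrices act on tuples of vectors in the usual way, while $N$, $P_n$ and $Q_n$ act on each member of a tuple.

For $x\in H^p$ let $g(x)=(\langle x_a,x_b\rangle)_{a,b}$ be its Gram matrix. For scalar matrices $E$ and $\Lambda$ we have $g(Ex)=Eg(x)E^*$ and $\operatorname{tr}(\Lambda g(x))=\langle\Lambda x,x\rangle$.

Let $\mathcal S$ be the closure of the set of matrices $g(Y\zeta)$, where $\zeta$ ranges over unit vectors in all representations. It is compact, and $G_{11}=1$ for $G\in\mathcal S$. The *defect* of $G$ is
$$d(G)=UGU^*-VGV^*.$$
By (1), it is positive semidefinite on $\mathcal S$.

## §3. Models

Fix constants $\rho,\lambda>0$.

**3.1. Definition.** A *list* is a finite, possibly empty, sequence $L=(G_i,\gamma_i)_{i=1}^r$ with
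$$G_i\in\mathcal S,\qquad d(G_i)\ge\rho,\qquad \gamma_i\ge0,\qquad 2q\sum_i\gamma_i^2<\rho .$$
Its initial segment of length $i$ is denoted by $L_i$.

An *$\epsilon$-model* of $L$ consists of a representation of $\mathcal D$, an integer $h$ such that $N=NP_h$ in that representation, and contractions $Z_1,\dots,Z_r:H^q\to P_hH$, subject to three conditions. Put
$$\Psi_i=P_hYZ_i,\qquad \Phi_i=Q_hYZ_i,$$
and let $\Psi_{ia}$, $1\le a\le p$, be the components of $\Psi_i$. The conditions, for all values of the indices, are:

**(M1)** $\|Q_n(\Psi_{jb}^*\Psi_{ia}-\delta_{ij}(G_i)_{ab})Q_n\|\le\epsilon$ for large $n$.

**(M2)** $\|(V\Phi_i-\gamma_i)Q_n\|\le\epsilon$ for large $n$.

**(M3)** For each $k$, $\|P_k\Phi_iQ_n\|\le\epsilon$ for large $n$.

We say that (M1) or (M2) holds *at* $n$ if the inequality is true for that $n$. It then holds for all larger $n$. If (M3) is required only for $i<r$, we speak of an *$\epsilon$-premodel*.

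To see what this means, let $\alpha$ be a unit vector supported far out. The first $h$ coordinates of $YZ_i\alpha$ have Gram matrix close to $G_i$. They are followed by a long stretch of negligible coordinates, and the tail of $VYZ_i\alpha$ is close to $\gamma_i\alpha$. Note that (1) and $N=NP_h$ give
$$V\Psi_i=P_hNU\Psi_i,\qquad V\Phi_i=Q_hNU\Psi_i. \tag{2}$$

Throughout this section $\epsilon$ is sufficiently small, and $O(\cdot)$ and $o(1)$ refer to $\epsilon\to0$. The bounds may depend on the fixed data and on the list, including the auxiliary matrices of 3.2. **They never depend on the representation, on $h$, or on the other integers chosen.** Since $\epsilon$ may always be increased, a hypothesis stated with error $\epsilon$ may be verified with error $o(1)$.

By (M3), increasing $h$ turns an $\epsilon$-model into an $(\epsilon+\epsilon^2)$-model. Hence we can form the direct sum of two models.

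Let $\mathcal C(L)$ be the set of limits $\lim_k g(Y\zeta_k)$, where $\zeta_k$ is a unit vector in an $\epsilon_k$-model of $L$ and $\epsilon_k\to0$. This is a compact subset of $\mathcal S$, and it is convex because of direct sums. It decreases when $L$ is extended. If $\Lambda$ is self-adjoint and $\operatorname{tr}(\Lambda G)\le m$ on $\mathcal C(L)$, then compactness of $\mathcal S$ gives
$$\langle\Lambda Y\zeta,Y\zeta\rangle\le(m+o(1))\|\zeta\|^2 \tag{3}$$
for every vector $\zeta$ in every $\epsilon$-model of $L$.

**3.2. Definition.** A list is *admissible* if it is equipped with self-adjoint $p\times p$ matrices $\Lambda_i$ and $q\times p$ matrices $E_i$ such that, for each $i$:

**(A1)** $G_i\in\mathcal C(L_{i-1})$, and $G_i$ maximizes $G\mapsto\operatorname{tr}(\Lambda_iG)$ on $\mathcal C(L_{i-1})$.

**(A2)** $\gamma_i>0$ and $\Lambda_i\ge1-\lambda E_i^*E_i$.

**(A3)** Either $E_i=V$, or else $i>1$, $\gamma_i=\gamma_{i-1}$, and
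$$|\operatorname{tr}\Lambda_i(G_i-G_{i-1})|^{1/2}+\lambda^{1/2}\|Y\|\,\|E_i-E_{i-1}\|\le\gamma_i/4 .$$

Our goal is Proposition 3.9, which says that admissible lists have models and that the maxima in (A1) are non-negative.

**3.3. Limit vectors.** Given an $\epsilon$-premodel on $K$, let $\tilde K$ be the Hilbert space ultrapower of $K$ along a free ultrafilter $\omega$ on $\mathbb N$. Put $\tilde H=\ell^2(\mathbb N,\tilde K)$. Apply the embedding $B(K)\to B(\tilde K)$ to the representation and to the entries of the $Z_i$. We call the result the *ultrapower* of the premodel.

This operation preserves norms of matrices. The entries of $YZ_i$ and of $\Psi_{jb}^*\Psi_{ia}$ are finite sums of products. Hence every instance of (M1)–(M3) passes to the ultrapower with the same $n$.

A bounded sequence $(x_n)$ in $H$ determines, coordinate by coordinate, a vector $[x_n]\in\tilde H$. A *limit vector* is a vector $\mu=[Z_r\alpha_n]$, where the $\alpha_n\in Q_nH^q$ are unit vectors. For such $\mu$ put
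$$\psi=P_hY\mu=[\Psi_r\alpha_n],\qquad \varphi=Q_hY\mu=[\Phi_r\alpha_n].$$
Suppose that (M1) holds at $n_1$. Since $[\alpha_n]=0$, conditions (M1) and (M2) give
$$g(\psi)=G_r+O(\epsilon),\qquad \|V\varphi\|\le\epsilon,\qquad |\langle\psi_a,\Psi_{jb}\alpha\rangle|\le\epsilon\|\alpha\|\quad(\alpha\in Q_{n_1}\tilde H^q). \tag{4}$$
It is enough to check the last inequality for finitely supported $\alpha$. We also have
$$\|P_k\varphi\|=\lim_\omega\|P_k\Phi_r\alpha_n\|. \tag{5}$$

Thus $\|\varphi\|\le\epsilon$ in an $\epsilon$-model. Conversely, if $\|\varphi\|=o(1)$ for all limit vectors, then the premodel is an $o(1)$-model. To see this, fix $k$ and choose $\alpha_n$ that nearly attains $\|P_k\Phi_rQ_n\|$.

**3.4. Lemma.** *Let $L$ be admissible of length $r\ge1$, and consider an $\epsilon$-premodel of $L$. Let $n_1\le n_3$. Suppose that (M1) holds at $n_1$, and that (M2) holds at $n_1$ for $i<r$ and at $n_3$ for $i=r$. Put*
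$$\gamma=\gamma_r,\qquad e=E_{r-1}\Phi_{r-1},\qquad e'=E_r\Phi_r .$$
*Let $\alpha\in Q_{n_1}\tilde H^q$, $\alpha'\in Q_{n_3}\tilde H^q$ and $z\in\mathbb C$, and let $\varphi$ come from a limit vector. Put*
$$x=\Phi_{r-1}\alpha+\Phi_r\alpha'+z\varphi,\qquad \sigma=\|\alpha\|+\|\alpha'\|+|z|.$$
*Then*
$$\gamma\|\alpha+\alpha'\|-o(1)\sigma\ \le\ \|x\|\ \le\ \lambda^{1/2}\|e\alpha+e'\alpha'+zE_r\varphi\|+\tfrac\gamma4\|\alpha\|+o(1)\sigma. \tag{6}$$
*When $E_r=V$ this is asserted only for $\alpha=0$. For $z=0$ it also holds with $H$ in place of $\tilde H$.*

*Proof.* By (M2) and (4), $Vx=\gamma(\alpha+\alpha')+O(\epsilon)\sigma$. Since $\|V\|\le1$, this gives the first inequality.

For the second, let $\zeta=Z_{r-1}\alpha+Z_r\alpha'+z\mu$. Then $\zeta=P_h\zeta$ and $Q_hY\zeta=x$. By (M1) and (4),
$$g(P_hY\zeta)=\|\alpha\|^2G_{r-1}+(\|\alpha'\|^2+|z|^2)G_r+O(\epsilon)\sigma^2.$$
The $(1,1)$ entry of this equation reads
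$$\|\zeta\|^2=\|\alpha\|^2+\|\alpha'\|^2+|z|^2+O(\epsilon)\sigma^2.$$
The premodel and its ultrapower are $\epsilon$-models of $L_{r-1}$. By (A1) we may apply (3) with $\Lambda=\Lambda_r$ and $m=\operatorname{tr}(\Lambda_rG_r)$. Together with (A2), this yields
$$\|x\|^2-\lambda\|E_rx\|^2\le\langle\Lambda_rx,x\rangle\le\operatorname{tr}\big(\Lambda_r(G_r-G_{r-1})\big)\|\alpha\|^2+o(1)\sigma^2.$$
Finally,
$$E_rx=e\alpha+e'\alpha'+zE_r\varphi+(E_r-E_{r-1})\Phi_{r-1}\alpha ,$$
and $\|\Phi_{r-1}\|\le\|Y\|$. Now take square roots and use (A3). ∎

In particular, $e'$ is bounded below by $\gamma/(2\lambda^{1/2})$ on the range of $Q_{n_3}$. If $E_r\ne V$, the same is true of $e$ on the range of $Q_{n_1}$.

The next lemma allows us to replace $e$ by $e'$. It may be read either in the premodel or in its ultrapower.

**3.5. Lemma.** *In the situation of 3.4, let $E_r\ne V$. Suppose there is $n_2$ such that*

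*(a) each $y\in Q_{n_2}H^q$ is within $\epsilon\|y\|$ of $eQ_{n_1}H^q$, and*

*(b) $\|P_{n_2}\Phi_rQ_{n_3}\|\le\epsilon$.*

*Then for each $\alpha'\in Q_{n_3}H^q$ there is $\beta\in Q_{n_1}H^q$ with*
$$\|\beta\|\le\tfrac12\|\alpha'\|,\qquad e\alpha'=e'\alpha'+e\beta+O(\epsilon)\|\alpha'\|.$$

*Proof.* By (a) and (b) there is $\alpha\in Q_{n_1}H^q$ with $e\alpha=e'\alpha'+O(\epsilon)\|\alpha'\|$. Applying (6) to $(\alpha,-\alpha',0)$ gives
$$\|\alpha-\alpha'\|\le(\tfrac14+o(1))\|\alpha\|+o(1)\|\alpha'\|.$$
Hence $\|\alpha-\alpha'\|\le(\frac13+o(1))\|\alpha'\|$. Take $\beta=\alpha'-\alpha$. ∎

**3.6. Lemma.** *Let $L$ be admissible of length $r\ge1$, and consider an $\epsilon$-model of $L$. For each $n$ there is $n'$ such that every $y\in Q_{n'}H^q$ is within $o(1)\|y\|$ of $E_r\Phi_rQ_nH^q$.*

*Proof.* If $E_r=V$, this follows from (M2). Otherwise we use induction on $r$.

Let $k$ be any integer at which (M1) and (M2) hold, and put $n_1=k$. The induction hypothesis supplies $n_2$ satisfying 3.5(a) with error $o(1)$. Then (M3) supplies $n_3\ge k$ satisfying 3.5(b). Denote this $n_3$ by $k^+$.

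Choose $k_0\ge n$ at which (M1) and (M2) hold, and put $k_{j+1}=k_j^+$. Choose $J$ with $2^{-J}\le\epsilon$. By the induction hypothesis there is $n'$ such that each $y\in Q_{n'}H^q$ can be written
$$y=e\beta_J+o(1)\|y\|,\qquad \beta_J\in Q_{k_J}H^q.$$
Since $e$ is bounded below, $\|\beta_J\|=O(\|y\|)$.

Applying 3.5 for $j=J,\dots,1$ gives vectors $\beta_{j-1}\in Q_{k_{j-1}}H^q$ with
$$\|\beta_{j-1}\|\le\tfrac12\|\beta_j\|,\qquad e\beta_j=e'\beta_j+e\beta_{j-1}+o(1)\|\beta_j\|.$$
The errors are dominated by a geometric series, and $\|e\beta_0\|=O(\epsilon)\|y\|$. Therefore $y=e'(\beta_1+\dots+\beta_J)+o(1)\|y\|$. ∎

**3.7. Lemma.** *In the situation of 3.4, suppose either that $E_r=V$ or that 3.5(a) and 3.5(b) hold in the ultrapower. Then the premodel is an $o(1)$-model.*

*Proof.* By 3.3 we must show that $\varphi=o(1)$ for every limit vector. If $E_r=V$, this follows from (4) and from (6) with $\alpha=\alpha'=0$.

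In the other case, (5) and 3.5(b) give $\|P_{n_2}\varphi\|\le\epsilon$. So 3.5(a) gives $\beta_0\in Q_{n_1}\tilde H^q$ with $E_r\varphi=e\beta_0+O(\epsilon)$, and $\|\beta_0\|=O(1)$.

Given $\beta_j$, apply 3.5 to $Q_{n_3}\beta_j$. We obtain $\beta_{j+1}\in Q_{n_1}\tilde H^q$ with $\|\beta_{j+1}\|\le\frac12\|\beta_j\|$ and
$$e\beta_j=eP_{n_3}\beta_j+e'Q_{n_3}\beta_j+e\beta_{j+1}+O(\epsilon)\|\beta_j\|.$$
The sum $\beta=\sum_j\beta_j$ satisfies $\|\beta\|=O(1)$ and
$$E_r\varphi=eP_{n_3}\beta+e'Q_{n_3}\beta+O(\epsilon).$$
Now use (6) with $\alpha=P_{n_3}\beta$, $\alpha'=Q_{n_3}\beta$ and $z=-1$. It gives
$$\gamma\|\beta\|-o(1)\le\|x\|\le\tfrac\gamma4\|\beta\|+o(1).$$
Hence $\beta=o(1)$ and $x=o(1)$, and so $\varphi=o(1)$. ∎

We now use the universality of $N$ to alter its late rows.

**3.8. Lemma.** *Let $L$ be a list of length $r\ge1$ with $G_r\in\mathcal C(L_{r-1})$. There are integers $h\le n_1$, operators $Z_1,\dots,Z_r$, and representations $\pi$ and $\pi_n$ (for all large $n$) on one space, such that:*

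*(i) $\pi$ is an $\epsilon$-model of the list obtained from $L$ by replacing $\gamma_r$ with $0$.*

*(ii) $\pi_n$ agrees with $\pi$ on the $s_i$ and on the first $n$ rows of $N$, and $\pi_n(N)=\pi_n(N)P_h$.*

*(iii) For the list $L$, and with error $O(\epsilon)$, $\pi_n$ satisfies (M1) at $n_1$. It satisfies (M2) at $n_1$ for $i<r$, and at $n$ for $i=r$.*

*Proof.* Choose an $\epsilon/2$-model of $L_{r-1}$ and a finitely supported unit vector $\zeta$ with $\|g(Y\zeta)-G_r\|<\epsilon$. Increase $h$ so that
$$\zeta=P_h\zeta,\qquad \|g(P_hY\zeta)-G_r\|<\epsilon,\qquad\|Q_hY\zeta\|<\epsilon.$$
Tensor this model with an infinite dimensional Hilbert space $H_0$ with $\dim H_0\ge\dim K$, and call the resulting representation $\pi$. Choose an isometry $W:(H\otimes H_0)^q\to H_0$ and put
$$Z_r\alpha=\zeta\otimes W\alpha.$$
Then $\|\Phi_r\|<\epsilon$, and (M1) holds for $i=j=r$. For $j<r$, the mixed terms in (M1) are bounded by the numbers $\|Q_n\Psi_{jb}^*P_hY_a\zeta\|$, computed before tensoring. These tend to $0$, which proves (i).

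From now on $H$ denotes the enlarged space, and $N,\Psi_i,\Phi_i$ refer to $\pi$. Choose $n_1\ge h$ at which (M1) and (M2) hold for the model in (i). For a family $\alpha=(\alpha_{ik})_{i\le r,\,k\le q}$ of vectors in $Q_{n_1}H^q$, define two vectors in $H$ by
$$S\alpha=\sum_{i,k}(U\Psi_i\alpha_{ik})_k,\qquad B\alpha=\sum_{i,k}\gamma_i(\alpha_{ik})_k .$$
With $b=q\sum_i\gamma_i^2$ we have $\|B\alpha\|^2\le b\|\alpha\|^2$. By (2) and (M1),
$$\|S\alpha\|^2-\|P_hNS\alpha\|^2=\sum_{i,k,l}d(G_i)_{kl}\langle\alpha_{ik},\alpha_{il}\rangle+O(\epsilon)\|\alpha\|^2\ge(\rho-O(\epsilon))\|\alpha\|^2 .$$
By (2) and (M2), $\|Q_hNS\alpha\|^2\le(b+O(\epsilon))\|\alpha\|^2$. Since $2b<\rho$, it follows that
$$\|B\alpha\|^2\le\|S\alpha\|^2-\|NS\alpha\|^2\le\|D_nS\alpha\|^2,\qquad D_n=(1-N^*P_nN)^{1/2}.$$
So there is a contraction $\Gamma_n$ on $H$ with $\Gamma_nD_nS=B$. For $n\ge n_1$ put
$$N^{(n)}=P_nN+Q_n\Gamma_nD_nP_h.$$
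This operator is strictly lower triangular, and $N^{(n)}=N^{(n)}P_h$. It is a contraction, because
$$\|N^{(n)}\xi\|^2\le\|P_nNP_h\xi\|^2+\|D_nP_h\xi\|^2=\|P_h\xi\|^2.$$
It therefore defines a representation $\pi_n$ satisfying (ii). By construction,
$$Q_hN^{(n)}U\Psi_iQ_{n_1}=P_nV\Phi_iQ_{n_1}+\gamma_iQ_n.$$
The right side is within $\epsilon$ of $\gamma_iQ_{n_1}$ if $i<r$, and within $\epsilon$ of $\gamma_rQ_n$ if $i=r$. By 2.1, $P_h\pi_n(Y)Z_i\to\Psi_i$ in norm. Together with (2) for $\pi_n$, this gives (iii) for large $n$. ∎

**3.9. Proposition.** *An admissible list $L$ of length $r\ge1$ has $\epsilon$-models for every $\epsilon>0$. Moreover $G_r\in\mathcal C(L)$ and $\operatorname{tr}(\Lambda_rG_r)\ge0$.*

*Proof.* Take the representations of 3.8, and let $\Pi_k=\bigoplus_{n\ge k}\pi_n$, with the $Z_i$ acting diagonally. We prove by induction on $i<r$ that $\Pi_k$ is an $o(1)$-model of $L_i$ for all large $k$. The same step with $i=r$ will show that $\pi_k$ is an $o(1)$-model of $L$ for large $k$.

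There is nothing to prove for $i=0$. Suppose that $\Pi_{k_0}$ is an $o(1)$-model of $L_{i-1}$. For $k\ge k_0$ we then have an $o(1)$-premodel of $L_i$, namely $\Pi_k$ if $i<r$ and $\pi_k$ if $i=r$. If $E_i=V$, Lemma 3.7 applies at once.

Otherwise apply 3.6 to $L_{i-1}$ and the ultrapower of $\Pi_{k_0}$, with $n=n_1$. This gives $n_2$ for which 3.5(a) holds there with error $o(1)$. The same $n_2$ works for the ultrapowers of $\Pi_k$ and $\pi_k$ for every $k\ge k_0$, because they are direct summands.

Next, (M3) for $\pi$ gives $n_3\ge n_1$ with $\|P_{n_2}\Phi_iQ_{n_3}\|\le\epsilon$ in $\pi$. By 2.1 this norm is at most $2\epsilon$ in $\pi_n$ for all large $n$. Thus 3.5(b) holds for large $k$. If $i<r$, apply 3.7 to $\Pi_k$. If $i=r$, apply it to $\pi_k$, with $n_3$ replaced by $\max(n_3,k)$. This completes the induction and proves the first assertion.

In an $\epsilon$-model a limit vector satisfies $g(Y\mu)=G_r+O(\epsilon)$, by (4) and (5). Hence $G_r\in\mathcal C(L)$.

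Finally let $m=\operatorname{tr}(\Lambda_rG_r)$, and take an $\epsilon$-model. Choose $n$ at which (M1) and (M2) hold, and then $n'\ge h$ as in 3.6. Since the $Y_a$ are right multipliers, there is a unit vector $\zeta\in Q_hH$ with $\|P_{n'}Y\zeta\|\le\epsilon$. By 3.6 there is $\alpha\in Q_nH^q$ with
$$E_r\Phi_r\alpha=E_rY\zeta+o(1),$$
and $\|\alpha\|=O(1)$ by 3.4. The vector $\eta=\zeta-Z_r\alpha$ satisfies
$$\|\eta\|^2=1+\|\alpha\|^2+o(1),\qquad g(P_hY\eta)=\|\alpha\|^2G_r+o(1),\qquad E_rQ_hY\eta=o(1).$$
So (A2) and (3) give
$$m\|\alpha\|^2-o(1)\le\langle\Lambda_rY\eta,Y\eta\rangle\le m(1+\|\alpha\|^2)+o(1).$$
Therefore $m\ge0$. ∎

## §4. A continuation theorem

We consider equations $EY\zeta=0$ whose coefficient matrix $E$ may depend on the Gram matrix of $Y\zeta$.

**4.1. Theorem.** *Let $E$ be a continuous map from $[0,1]\times\mathcal S$ to the $q\times p$ matrices, with $E(0,G)=V$ for all $G$. Call $(t,G)$ a solution if*
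$$E(t,G)\,G\,E(t,G)^*=0.$$
*If $d(G)$ is invertible for every solution, then there is a solution with $t=1$.*

*Proof.* Suppose not. By compactness there are $\rho,\eta>0$ such that
$$\operatorname{tr}\big(E(t,G)GE(t,G)^*\big)\le\eta\quad\Longrightarrow\quad t<1\text{ and }d(G)>\rho .$$
Choose $\lambda$ with $\lambda\eta\ge2\|Y\|^2+1$, and put $\Lambda_{t,G}=2-\lambda E(t,G)^*E(t,G)$. Since $\operatorname{tr}G\le\|Y\|^2$,
$$\operatorname{tr}(\Lambda_{t,G}G)\ge-1\quad\Longrightarrow\quad t<1\text{ and }d(G)>\rho. \tag{7}$$
We use §3 with these values of $\rho$ and $\lambda$.

*Step 1: a minimal convex set.* Consider the sets $\mathcal C(L)$ with $L$ admissible, including the empty list. They are non-empty by 3.9; for the empty list take $N=0$. Let $\mathfrak K$ be the closure of this family in the Hausdorff metric. It is a compact family of compact convex sets, so by Zorn's lemma it has a member $\mathcal C_*$ that is minimal under inclusion.

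Every member of $\mathfrak K$ contains a matrix $G$ with $VGV^*=0$. Indeed, in any model $VY\zeta=NP_hUY\zeta$ is arbitrarily small for unit vectors $\zeta$ supported far enough out.

*Step 2: a path.* Give the self-adjoint matrices the Hilbert–Schmidt norm. For a non-empty compact convex set $\mathcal C$ and a self-adjoint matrix $X$, let $G(\mathcal C,X)$ be the point of $\mathcal C$ nearest to $X$. Put
$$\Lambda(\mathcal C,X)=X-G(\mathcal C,X),\qquad m(\mathcal C,X)=\operatorname{tr}\big(\Lambda(\mathcal C,X)G(\mathcal C,X)\big).$$
These are continuous functions of $(\mathcal C,X)$. The point $G(\mathcal C,X)$ maximizes $\operatorname{tr}(\Lambda(\mathcal C,X)\,\cdot\,)$ on $\mathcal C$. This is Minty's parametrization [10] of the normal vectors of $\mathcal C$.

Let $\Omega$ be the open set of triples $(\mathcal C,X,E)$ satisfying both of the following conditions:

(i) $\Lambda(\mathcal C,X)>1-\lambda E^*E$.

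(ii) Either $m(\mathcal C,X)<-1$ or $d(G(\mathcal C,X))>\rho$.

Apply (Q1) to the map $(t,G)\mapsto G(\mathcal C_*,G+\Lambda_{t,G})$ on $[0,1]\times\mathcal C_*$. At a fixed point we have $\Lambda(\mathcal C_*,G+\Lambda_{t,G})=\Lambda_{t,G}$. Hence, by (7),
$$(\mathcal C_*,\ G+\Lambda_{t,G},\ E(t,G))\in\Omega.$$
At a fixed point with $t=0$, Step 1 gives $m\ge0$. At a fixed point with $t=1$, (7) gives $m<-1$.

Components of open subsets of Euclidean space are polygonally connected. So there is a Lipschitz path $(X(\theta),E(\theta))$, $0\le\theta\le1$, with $(\mathcal C_*,X(\theta),E(\theta))\in\Omega$ and
$$E(0)=V,\qquad m(\mathcal C_*,X(0))\ge0,\qquad m(\mathcal C_*,X(1))<-1.$$
Choose $\delta>0$ so that, for all $\theta$ and all $\mathcal C$ within $\delta$ of $\mathcal C_*$,
$$(\mathcal C,X(\theta),E(\theta))\in\Omega,\qquad |m(\mathcal C,X(\theta))-m(\mathcal C_*,X(\theta))|<\tfrac13. \tag{8}$$

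There is an admissible list $L^0$ such that every member of $\mathfrak K$ contained in $\mathcal C(L^0)$ is within $\delta$ of $\mathcal C_*$. If there were not, we could let $\mathcal C(L^0)$ tend to $\mathcal C_*$ and obtain in the limit a member of $\mathfrak K$ properly contained in $\mathcal C_*$. Thus (8) applies to $\mathcal C(L)$ for every admissible extension $L$ of $L^0$.

*Step 3: following the path.* Let $J$ be large and put $\gamma=J^{-3/4}$. For $0\le j\le J$ put $X^j=X(j/J)$ and $E^j=E(j/J)$. We require that
$$|m(\mathcal C_*,X^j)-m(\mathcal C_*,X^{j-1})|<\tfrac13\qquad(1\le j\le J).$$
Given an admissible extension $L^j$ of $L^0$, let $G^j,\Lambda^j,m^j$ be the values of $G,\Lambda,m$ at $(\mathcal C(L^j),X^j)$. Form $L^{j+1}$ by appending $(G^j,\gamma)$, with auxiliary matrices $\Lambda^j,E^j$. We show by induction that $L^{j+1}$ is admissible. Then 3.9 gives $m^j\ge0$.

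By (8), $m^0>-1$. If $j\ge1$, then $m^{j-1}\ge0$ and (8) give $m^j>-1$. So (ii) yields $d(G^j)>\rho$. Since $(J+1)\gamma^2\to0$, the bound on $\sum\gamma_i^2$ in 3.1 holds when $J$ is large. Thus $L^{j+1}$ is a list. It satisfies (A1) by construction and (A2) by (i). For $j=0$, (A3) holds because $E^0=V$.

Let $j\ge1$. By 3.9, $G^{j-1}\in\mathcal C(L^j)$, and clearly $G^j\in\mathcal C(L^{j-1})$. Write $\Delta G=G^j-G^{j-1}$ and $\Delta X=X^j-X^{j-1}$. The maximizing properties of $G^j$ and $G^{j-1}$ give
$$0\le\operatorname{tr}(\Lambda^j\Delta G)\le\operatorname{tr}\big((\Lambda^j-\Lambda^{j-1})\Delta G\big)=\operatorname{tr}\big((\Delta X-\Delta G)\Delta G\big)\le\tfrac14\|\Delta X\|_2^2 .$$
Hence the left side of the inequality in (A3) is at most $C/J$, where $C$ is independent of $j$ and $J$. This is less than $\gamma/4$ for large $J$, which completes the induction.

We conclude that $m^J\ge0$. But (8) gives $m^J<-\frac23$, a contradiction. ∎

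## §5. Counter-examples

**5.1. The operators $T_m$.** Let $m$ be an odd positive integer. The sums $\sum_{k\le n}k^{-1}\sin k\theta$ are bounded uniformly in $n$ and $\theta$. So for large $n$ the polynomial
$$f(z)=2\pi\Big(\sum_{k=1}^n\frac1k\Big)^{-1}\sum_{k=1}^n\frac{z^k}k$$
satisfies $|\operatorname{Im}f|\le m^{-2}$ on the closed unit disc. It maps $[0,1]$ homeomorphically onto $[0,2\pi]$. Put
$$F=e^{if},\qquad N_j=s_j^*Ns_j,\qquad T_m=F(N_m)\cdots F(N_1)\in R(\mathcal D).$$
The matrices $T_m$ and $T_m^{-1}$ are lower triangular with diagonal entries $1$. By von Neumann's inequality,
$$\|T_m\|,\ \|T_m^{-1}\|\le e^{1/m}.$$

The existence of $f$ is a form of the unboundedness of triangular truncation. That fact is applied to nearly isometric left multipliers in [2, 4.22 and 6.4].

**5.2. Theorem.** *$T_m$ is not a product of $m$ or fewer elements of $R(\mathcal D)$ each at distance less than $1$ from the identity.*

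*Proof.* Suppose $T_m=A_m\cdots A_1$ with $\|A_j-1\|<1$, where some factors may equal $1$. Put $X_0=1$ and $X_j=A_j\cdots A_1$, and let $c=\max_j\|X_j^{-1}\|$. Fix $\delta>0$ and define
$$u_{jk}=s_jX_{j-k}+\delta s_{j+(k+1)m}\qquad(1\le j\le m,\ k=0,1).$$
Let $Y$ be the column listing all the $X_j$, $s_jX_{j-k}$, $u_{jk}$ and $Nu_{jk}$, beginning with $X_0$. Let $U$ select the $u_{jk}$ and let $V$ select the $Nu_{jk}$. Then (1) holds with $q=2m$.

Each $G\in\mathcal S$ equals $g(Y\zeta)$ for a unit vector $\zeta$ in a Hilbert space ultraproduct of spaces $H$. The algebra $R(\mathcal D)$ acts contractively there, and its constant diagonal subalgebra $\mathcal D$ acts by a $*$-representation. Put
$$\xi_j=X_j\zeta,\qquad a_j=\frac{\xi_j}{\|\xi_j\|},\qquad \kappa_j=\langle a_{j-1},a_j\rangle,\qquad b_j=\frac{a_{j-1}+a_j}{\|a_{j-1}+a_j\|}.$$
Here $\|\xi_j\|\ge c^{-1}$. Also $\operatorname{Re}\kappa_j>0$, because $\|A_j-1\|<1$.

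The number $-(1+\bar\kappa_j)/(1+\kappa_j)$ has modulus $1$ and is different from $1$. It therefore equals $F(r_j)$ for a unique $r_j\in(0,1)$, which depends continuously on $\kappa_j$. Define the rank one contraction
$$\tau_j=r_j\langle\,\cdot\,,b_j\rangle b_j .$$
Since $F(0)=1$,
$$F(\tau_j)a_{j-1}=a_{j-1}+(F(r_j)-1)\frac{1+\kappa_j}{2+\kappa_j+\bar\kappa_j}(a_{j-1}+a_j)=-a_j. \tag{9}$$

Each $\tau_j\xi_{j-k}$ is a linear combination of $\xi_{j-1}$ and $\xi_j$, with coefficients that are continuous functions of $G$. Hence the system
$$Nu_{jk}\zeta-t\,s_j\tau_j\xi_{j-k}=0\qquad(1\le j\le m,\ k=0,1) \tag{10}$$
has the form $E(t,G)Y\zeta=0$, with $E$ continuous and $E(0,G)=V$.

Suppose (10) holds. For scalars $z_{jk}$ put $w_j=\sum_kz_{jk}\xi_{j-k}$. The isometries have orthogonal ranges, so
$$\Big\|\sum z_{jk}u_{jk}\zeta\Big\|^2-\Big\|\sum z_{jk}Nu_{jk}\zeta\Big\|^2=\delta^2\sum|z_{jk}|^2+\sum_j\big(\|w_j\|^2-t^2\|\tau_jw_j\|^2\big).$$
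Thus $d(G)\ge\delta^2$ for every solution. By 4.1, the system (10) has a solution with $t=1$.

For this solution, multiplying (10) by $s_j^*$ gives $\|(N_j-\tau_j)\xi_{j-k}\|\le\delta$. Hence $\|(N_j-\tau_j)v\|\le2c\delta$ for $v=a_{j-1}$ and for $v=b_j$. For $l\ge1$, the vector $\tau_j^la_{j-1}$ is a multiple of $b_j$ of norm at most $1$. The identity
$$N_j^n-\tau_j^n=\sum_{l=0}^{n-1}N_j^{n-1-l}(N_j-\tau_j)\tau_j^l$$
therefore gives $\|(N_j^n-\tau_j^n)a_{j-1}\|\le2nc\delta$. Since $F$ is entire, it follows from (9) that
$$\|F(N_j)a_{j-1}+a_j\|\le C\delta,$$
where $C$ is independent of $\delta$. As $a_0=\zeta$ and $m$ is odd, we obtain
$$\|T_m\zeta+a_m\|\le me^{1/m}C\delta.$$
On the other hand, $T_m\zeta=\xi_m$ is a positive multiple of $a_m$, so the left side exceeds $1$. For small $\delta$ this is a contradiction. ∎

**5.3. Theorem.** *Let $A$ be the separable unital $C^*$-algebra of convergent sequences in $\mathcal D$. For every $\epsilon>0$, continuum many components of $GL(\ell_2(A))$ contain an upper triangular operator $T$ with diagonal entries $1$ and $\|T\|,\|T^{-1}\|\le1+\epsilon$.*

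*Proof.* Let $I$ be any set of odd integers $m$ satisfying $e^{1/m}\le1+\epsilon$. Let $T_I$ be the sequence whose $m$-th term is $T_m$ if $m\in I$, and $1$ otherwise.

Looking at columns, we see that each off-diagonal entry of $T_m^{\pm1}$ has norm at most $(e^{2/m}-1)^{1/2}$. This tends to $0$. So $T_I$ and its inverse are lower triangular matrices over $A$, of norm at most $1+\epsilon$. Thus $T_I$ is invertible in $R(A)$.

Suppose that $T_I$ and $T_{I'}$ lie in the same component. Then $T_IT_{I'}^{-1}$ is a product of finitely many elements, say $k$, at distance less than $1$ from the identity. Evaluating at $m\in I\setminus I'$ and using 5.2 gives $m<k$. By symmetry, $I$ and $I'$ differ by a finite set.

There are continuum many sets $I$ modulo finite differences. The adjoints $T_I^*$ are the required operators. ∎

**5.4. Proposition.** *If $\phi:B\to A$ is a surjective homomorphism of unital $C^*$-algebras, then the induced map $\pi_0GL(\ell_2(B))\to\pi_0GL(\ell_2(A))$ is surjective.*

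*Proof.* Let $T$ be invertible in $LM(A\otimes\mathcal K)$. After multiplying by a positive scalar we may assume $\|T\|\le1$. Then $1-T^*T$ is a self-adjoint quasi-multiplier of norm less than $1$. Lift it by (Q2), take the real part, and subtract the result from $1$. This gives a positive invertible quasi-multiplier of $B\otimes\mathcal K$ that lifts $T^*T$.

By (Q3) this lift equals $S^*S$ with $S\in GL(\ell_2(B))$. Now $W=\phi(S)T^{-1}$ is unitary, and both $W$ and $W^*=W^{-1}$ are left multipliers. Hence $W\in M(A\otimes\mathcal K)$. By (Q4), $\phi(S)$ and $T$ lie in the same component. ∎

**5.5. Theorem.** *$GL(\ell_2(C^*(\mathbb F_2)))$ has continuum many components.*

*Proof.* Let $A$ be as in 5.3, and let $(x_k)$ be dense in its unit ball. The isometries $v_k=s_1^ks_2$ have orthogonal ranges. If $x=\sum_k2^{-k}v_kx_kv_k^*$, then $x_k=2^kv_k^*xv_k$. So $A$ is generated by $s_1$, $s_2$ and $x$, and hence by six self-adjoint elements $y_1,\dots,y_6$.

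It follows that $M_6(A)$ is generated by two self-adjoint elements. One is $\operatorname{diag}(1,\dots,6)$. The other is the tridiagonal matrix with diagonal $y_1,\dots,y_6$ and with $1$'s next to the diagonal. Exponentiating small multiples of these gives two unitary generators. Thus $M_6(A)$ is a quotient of $C^*(\mathbb F_2)$.

Since $M_6(A)\otimes\mathcal K\cong A\otimes\mathcal K$, Theorem 5.3 and Proposition 5.4 give at least continuum many components. There are no more, because there are only continuum many matrices over a separable algebra. ∎

## §6. Remarks and questions

**6.1.** The components found above cannot be detected by $K$-theory. For every $T\in GL(\ell_2(A))$, the usual infinite repetition argument connects $T\oplus1$ to the identity.

They do give non-trivial bundles. Clutching by an operator outside the identity component produces a non-trivial bundle over the circle, with fiber $\ell_2(C^*(\mathbb F_2))$ and structure group $GL$ in the norm topology. Since $GL^*$ is connected, the structure group of this bundle cannot be reduced to $GL^*$.

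**6.2.** Ravnanger, Rørdam and Toyota [11] recently showed that properly infinite $C^*$-algebras need not be $K_1$-injective. Their Lemma 2.3 applies a fixed point theorem to states that extremize a quadratic expression, and combines it with an invertibility argument. It is the closest relative of §4 that we know. It concerns adjointable operators on a different Hilbert module. On $\ell_2(A)$ the adjointable operators carry no obstruction, and §3 is what produces one for one-sided multipliers.

Continuing invertibility along a path by means of quadratic inequalities, as in 3.4–3.6, is also a familiar method in robust control [8].

**6.3. Questions.**

(i) Is $GL(\ell_2(A))$ connected for every commutative unital $A$, in particular for the continuous functions on the Hilbert cube? Lemma 3.8 embeds all late coordinates in the multiplicity space of one early vector, so our proof needs infinite dimensional representations.

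(ii) Can the algebra in 5.3 be taken nuclear?

(iii) Can the higher homotopy groups of $GL(\ell_2(A))$ be non-trivial for unital $A$?
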